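\documentclass[12pt]{article}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{center}
{\Large \bf Minimal vectors of frame lattices from congruences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} We give a short, self-contained proof of the theorem of B\"ottcher, Fukshansky, Garcia, Maharaj, and Needell on the lattices spanned by unit tight equiangular $(k,k+1)$, $(k,2k)$, and $(7,28)$ frames. The main step is to find the minimal vectors in the first and third cases. We do both with one inequality and one congruence, without coordinates, enumeration, or an auxiliary lattice. Two clauses in the original statement about $(k,k+1)$ frames are false as printed. We show why and prove their correct versions.
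\end{quote}

\section{Introduction}

Let $f_1,\ldots,f_n$ be unit vectors in $\bR^k$, where $2\le k<n$, and let $G$ be the matrix with these columns. Put $\ga=n/k$ and $\al=\sqrt{k(n-1)/(n-k)}$, so that $\al>1$. One calls $G$ a unit tight equiangular $(k,n)$ frame if
\begin{equation}
|(f_i,f_j)|=1/\al \quad (i\ne j) \qquad\mbox{and}\qquad GG'=\ga I, \label{def}
\end{equation}
the prime denoting the transpose. The second condition, tightness, says that $\sum_j(x,f_j)^2=\ga\|x\|^2$ for all $x$. It never has to be checked separately, because the first condition gives
\[\tr\,(GG'-\ga I)^2=\sum_{i,j}(f_i,f_j)^2-\frac{n^2}{k}=n+\frac{n(n-1)}{\al^2}-\frac{n^2}{k}=0.\]
This is the case of equality in Welch's bound~\cite{Welch}. The main theorem of B\"ottcher, Fukshansky, Garcia, Maharaj, and Needell \cite[Theorem~2.2]{BFGMN} describes the group $\La(G)={\rm span}_\bZ\{f_1,\ldots,f_n\}$ for three kinds of frames. Its geometric content rests on one question.

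\medskip
{\em Can $\La(G)$ have a shortest nonzero vector other than $\pm f_1,\ldots,\pm f_n$?}

\medskip
In \cite{BFGMN}, such a vector is excluded for $n=k+1$ by an induction followed by an analysis of the cases of equality, and for the $(7,28)$ frame by coordinate estimates and a computer search through $19\,845$ cases. B\"ottcher and Fukshansky~\cite{BF} later found short arguments for two other steps, discreteness and perfection, and we adopt both. For the shortest vectors they rely on~\cite{BFGMN}. There are also routes without a computer. The lattices are similar to $A_k^*$ and $E_7^*$, whose shortest vectors are classically found by minimizing the norm on each coset of a root lattice; see \cite{Cox} and \cite[Chapter~4]{CS}. Martinet~\cite[Sections~1 and~2]{Mar2} obtains the $28$ lines as the shortest vectors of a lattice cut out of $E_8$ by a congruence modulo~$2$ and a hyperplane.

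\medskip
We work with the scalar products $(x,f_j)$ alone. For an extra shortest vector $x$ they are at most $1/2$ in absolute value and satisfy a congruence, and in each of the two cases this is at once contradictory. Neither ingredient is new. The inequality is classical (see, for instance, \cite[Section~1]{Mar2}), and parity is combined with a frame bound in \cite[Section~2.2]{DLY} to exclude certain short vectors in dimension~$18$. The point of this note is that the two together settle the question for both frames. We also obtain a basis in the $(7,28)$ case from a heptagon, which spares us the inspection of $21$ vectors made in~\cite{BFGMN}. The remaining steps are known. They are credited where they occur and proved in full, so that the proof depends on none of the references.

\section{Main results}

A full rank lattice is a discrete subgroup $\cL$ of $\bR^k$ that spans $\bR^k$. We write $d(\cL)$ for the least length of a nonzero vector of $\cL$, and $S(\cL)$ for the set of vectors of this length, the minimal vectors. The lattice is perfect if the matrices $xx'$ with $x\in S(\cL)$ span the symmetric $k\times k$ matrices. It is strongly eutactic if every polynomial of degree at most $2$ has the same mean over $S(\cL)$ as over the sphere of radius $d(\cL)$. Its packing density is
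\[\delta(\cL)=\frac{\omega_k\,d(\cL)^k}{2^k\det\cL},\]
where $\omega_k$ is the volume of the unit ball and $\det\cL$ that of a fundamental domain. The lattices near $\cL$ are the lattices $T\cL$ with $T$ near $I$, and a local maximum of $\delta$ is called extreme.

\begin{thm}\label{main}
{\rm (a)} In each dimension $k\ge2$, some unit tight equiangular $(k,k+1)$ frame spans a strongly eutactic full rank lattice with a basis of minimal vectors. This lattice is non-perfect if and only if $k\ge3$. It is a local minimum of $\delta$ among the lattices with the same number of minimal vectors.

\medskip
{\rm (b)} If $k=(p^{2m}+1)/2$ with $p$ an odd prime and $m\ge1$, then some unit tight equiangular $(k,2k)$ frame spans a full rank lattice. In particular, this happens for infinitely many $k$.

\medskip
{\rm (c)} Some unit tight equiangular $(7,28)$ frame spans a full rank lattice that has a basis of minimal vectors and is strongly eutactic, perfect, and extreme.

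\medskip
In {\rm (a)} and {\rm (c)}, the minimal vectors are exactly $\pm f_1,\ldots,\pm f_n$.
\end{thm}

\begin{rem}{\rm This is Theorem~2.2 of \cite{BFGMN} with two necessary corrections to part~(a). First, non-perfection is asserted there for all $k\ge2$. For $k=2$ the lattice is the hexagonal one, which is perfect, as is also noted in~\cite{BF}. Secondly, the local minimum is asserted there with no restriction on the competing lattices. No full rank lattice $\cL$ in dimension $k\ge2$ has that property. Indeed, if $T$ multiplies one minimal vector by $t\in(0,1)$ and fixes its orthogonal complement, then $d(T\cL)\le t\,d(\cL)$ and $\det T\cL=t\det\cL$, whence $\delta(T\cL)\le t^{k-1}\delta(\cL)<\delta(\cL)$. The restriction in Theorem~\ref{main}(a) comes from the theory of minimal classes \cite[Section~9.4]{Mar}, to which \cite{BFGMN} refers for this claim.}
\end{rem}

All assertions on eutaxy, perfection, and density follow once the minimal vectors are known. In the next proposition, (i) is from \cite{BFGMN}, (ii) is Gerzon's argument~\cite{LS} as used in~\cite{BF}, (iii) is a special case of Voronoi's theorem \cite[Theorem~3.4.6]{Mar}, and (iv) is a special case of a result of Berg\'e and Martinet; see \cite[Section~9.4]{Mar}.

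\begin{prop}\label{geom}
Let $G$ be a unit tight equiangular $(k,n)$ frame for which $\La=\La(G)$ is a lattice with $S(\La)=\{\pm f_1,\ldots,\pm f_n\}$. Then $\La$ is

\medskip
(i) strongly eutactic,

(ii) perfect if and only if $n=k(k+1)/2$,

(iii) extreme if it is perfect,

(iv) a local minimum of $\delta$ among the lattices with $2n$ minimal vectors.
\end{prop}

{\em Proof.} (i) Over $S(\La)$, the mean of $x$ is $0$ and the mean of $xx'$ is $GG'/n=I/k$. These are also the means over the unit sphere.

\medskip
(ii) For the scalar product $\tr(AB)$, the matrices $f_jf_j'$ have the Gram matrix $(1-\al^{-2})I+\al^{-2}J$, where $J$ is the all-ones matrix. This is positive definite, so they span a space of dimension $n$.

\medskip
For (iii) and (iv), consider $T\La$ with $T$ near $I$. As $\delta$ is invariant under scaling, we may assume that $T'T=I+H$ with $\tr H=0$. Put $h_j=\tr(Hf_jf_j')$. Then
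\[\|Tf_j\|^2=1+h_j,\qquad \sum_j h_j=\ga\tr H=0,\qquad \frac{\delta(T\La)^2}{\delta(\La)^2}=\frac{d(T\La)^{2k}}{\det(I+H)}.\]

(iii) If $H\ne0$, then by perfection the $h_j$ are not all zero, so one of them is negative. By compactness and homogeneity, $\min_j h_j\le-c\|H\|$ with $c>0$ independent of $H$. Thus $d(T\La)^{2k}\le1-c\|H\|$, while $\det(I+H)=1+O(\|H\|^2)$. Hence $\delta(T\La)\le\delta(\La)$ for small $H$.

\medskip
(iv) The nonzero vectors of $\La$ outside $S(\La)$ have length at least some $\rho>1$, so $S(T\La)\subset TS(\La)$ as soon as $\|T\|\,\|T^{-1}\|<\rho$. If $T\La$ has $2n$ minimal vectors, then all $Tf_j$ are therefore minimal. The $h_j$ are then equal, hence zero, and $d(T\La)=1$. The inequality of the arithmetic and geometric means gives $\det(I+H)\le1$, and so $\delta(T\La)\ge\delta(\La)$. $\;\:\square$

\section{Rationality and congruences}

In this section $G$ is any unit tight equiangular $(k,n)$ frame. The ``if'' part of the following proposition is taken, with its proof, from~\cite{BF}. The ``only if'' part is \cite[Proposition~2.1]{BFGMN} and is not needed for Theorem~\ref{main}.

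\begin{prop}\label{rat}
The group $\La(G)$ is a full rank lattice if and only if $\al$ is rational.
\end{prop}

{\em Proof.} By tightness, the $f_j$ span $\bR^k$. If $\al=r/s$ with positive integers $r,s$, then all $r(f_i,f_j)$ are integers. Hence
\begin{equation}
r\|x\|^2\in\bZ\quad\mbox{for all } x\in\La(G),\label{int}
\end{equation}
and $\La(G)$ is discrete. Conversely, $n>k$ vectors of a lattice in $\bR^k$ satisfy an integer relation $\sum_jc_jf_j=0$ with some $c_i\ne0$. The scalar product with $\al f_i$ gives $\al c_i\in\bZ$. $\;\:\square$

\medskip
Here is the observation that determines the minimal vectors.

\begin{prop}\label{key}
Suppose the numbers $\al(f_i,f_j)$, including those with $i=j$, are integers congruent to one another modulo $N$. Let $x$ be a minimal vector of $\La(G)$ different from $\pm f_1,\ldots,\pm f_n$. Then the numbers $y_j=\al(x,f_j)$ are integers in $[-\al/2,\al/2]$, congruent to one another modulo $N$, and not all zero.
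\end{prop}

{\em Proof.} The lattice vectors $x\pm f_j$ are nonzero, so $\|x\pm f_j\|^2\ge\|x\|^2$, that is, $|(x,f_j)|\le1/2$. If $x=\sum_ic_if_i$ with $c_i\in\bZ$, then $y_j=\sum_ic_i\,\al(f_i,f_j)$, and modulo $N$ this does not depend on $j$. Finally, $x\ne0$ and the $f_j$ span $\bR^k$. $\;\:\square$

\medskip
If no such $x$ exists, then some $f_j$ is minimal. Since all $f_j$ have the same length, it follows that $S(\La(G))=\{\pm f_1,\ldots,\pm f_n\}$.

\section{The $\boldsymbol{(k,2k)}$ frames}

We use Paley's conference matrices \cite{Pa,GS} and the standard passage from such a matrix to a frame~\cite{SH}.

\medskip
{\em Proof of Theorem~\ref{main}(b).} Let $q=p^{2m}$, so that $n=2k=q+1$ and $\al=p^m$. Let $\chi$ be the quadratic character of the field $\bF_q$, with $\chi(0)=0$. Since $q\equiv1\pmod 4$, we have $\chi(-1)=1$. Choose nonzero vectors $v_1,\ldots,v_n$, one on each line through the origin of $\bF_q^2$, and put $C_{ij}=\chi(\det(v_i,v_j))$. The matrix $C$ is symmetric, with $0$ on the diagonal and $\pm1$ off it.

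\medskip
Fix $i\ne j$. For $\ell\ne i,j$ write $v_\ell=sv_i+tv_j$. Then $C_{i\ell}C_{j\ell}=\chi(t/s)$, and $t/s$ takes each nonzero value once as $\ell$ varies. Half of these values are squares, so distinct rows of $C$ are orthogonal and $C^2=\al^2I$. As $\tr C=0$, each of the eigenvalues $\pm\al$ has multiplicity $k$. Thus $I+C/\al$ is positive semidefinite of rank $k$, and so it equals $G'G$ for a real $k\times n$ matrix $G$. This $G$ has unit columns and satisfies~(\ref{def}), and Proposition~\ref{rat} applies. $\;\:\square$

\section{The $\boldsymbol{(k,k+1)}$ frames}

{\em Proof of Theorem~\ref{main}(a).} Let $f_1,\ldots,f_{k+1}$ be the vertices of a regular simplex inscribed in the unit sphere of $\bR^k$. Then
\begin{equation}
f_1+\cdots+f_{k+1}=0,\qquad (f_i,f_j)=-1/k\quad(i\ne j).\label{simplex}
\end{equation}
Since $\al=k$, these vectors form a unit tight equiangular frame, and $f_1,\ldots,f_k$ is a basis of the full rank lattice $\La(G)$.

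\medskip
The numbers $\al(f_i,f_j)$ are $k$ and $-1$, so Proposition~\ref{key} applies with $N=k+1$. Suppose $x$ is as in that proposition. The $y_j$ lie in an interval of length $k$ and are congruent modulo $k+1$, so they are equal. Their sum is zero by~(\ref{simplex}). Hence they all vanish, a contradiction.

\medskip
Thus $S(\La(G))=\{\pm f_1,\ldots,\pm f_{k+1}\}$. Proposition~\ref{geom} gives the rest, because $k+1=k(k+1)/2$ exactly when $k=2$. $\;\:\square$

\section{The $\boldsymbol{(7,28)}$ frame}

{\em Proof of Theorem~\ref{main}(c).} We take the usual frame, formed by the normalized midpoints of the edges of a regular simplex. Let $u_1,\ldots,u_8$ be the unit vectors~(\ref{simplex}) for $k=7$. For each of the $28$ two-element subsets $A=\{i,j\}$ of $\{1,\ldots,8\}$ put
\[f_A=f_{ij}=\sqrt{7/12}\,(u_i+u_j).\]
By (\ref{simplex}), $3(f_A,f_B)=2|A\cap B|-1$, which is $3$ for $A=B$ and $\pm1$ otherwise. Since $\al=3$, the $f_A$ form a unit tight equiangular $(7,28)$ frame $G$, and $\La(G)$ is a full rank lattice by Proposition~\ref{rat}.

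\medskip
Proposition~\ref{key} applies with $N=2$. Suppose $x$ is as in that proposition. The $y_A$ lie in $\{-1,0,1\}$, have the same parity, and are not all zero, so all are $\pm1$. Tightness gives $4\|x\|^2=28/9$, that is, $3\|x\|^2=7/3$. This contradicts~(\ref{int}). Hence the minimal vectors are the $\pm f_A$, and since $28=7\cdot8/2$, the lattice is strongly eutactic, perfect, and extreme by Proposition~\ref{geom}.

\medskip
For a basis, take the seven vectors $f_{12},f_{23},\ldots,f_{67},f_{71}$, which correspond to the sides of a heptagon with vertices $1,\ldots,7$. Two distinct vertices $i,j$ cut the heptagon into two paths, one of which has odd length. The alternating sum of the vectors along that path telescopes to $f_{ij}$. Moreover, $f_{i8}=-f_A-f_B-f_D$ by~(\ref{simplex}), where $A,B,D$ is any partition of the other six indices into pairs. So our seven minimal vectors generate $\La(G)$, and as the rank is $7$, they are a basis. $\;\:\square$

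\begin{rem}{\rm The same argument replaces the computer searches of \cite{BFGMN} for the $(5,10)$ and $(6,16)$ frames, which also have $\al=3$. An extra minimal vector $x=\sum_j c_jf_j$ would again have all $y_j=\pm1$, and tightness would give $3\|x\|^2=k/3$. But $3\|x\|^2=\sum_jc_jy_j\equiv\sum_jc_j\equiv y_1\equiv1\pmod2$, and $k/3$ is not an odd integer for $k=5,6$.}
\end{rem}

\end{document}
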